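\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Or}{\mathrm{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On the absence of invariance equations beyond anisotropic scaling\\ for two-point functions at Lifshitz points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-point cumulants of the order parameter and the energy density at the $m$-axial Lifshitz point of the $O(n)$ model are studied to all orders in $\epsilon=4+m/2-d$. Rutkevich, Diehl, and Shpot [Nucl.\ Phys.\ B \textbf{843}, 255 (2011)] found by a two-loop calculation that the equations of Henkel's local scale invariance fail for this model. Whether other generators could replace Henkel's remained open. It is shown that no generators of finite order can, even if fractional derivatives and source terms are admitted: every linear invariance equation of this kind is a consequence of global scale invariance. More generally, the two momentum-space scaling functions satisfy no algebraic differential equation, separately or jointly. The cause is an infinite sequence of singularities at $p^2=-k^4/j^2$, which accumulate at $p=0$. For every $j$ we determine the order in $\epsilon$ at which the singularity first appears and its exact amplitude at that order. The results hold for all $n\ge1$ and $m=1,\dots,7$, including the universality class of the ANNNI model.
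\end{abstract}

\tableofcontents

\section{Introduction}

At an isotropic critical point, scale invariance is normally part of the larger conformal symmetry, and much of what is known about critical correlation functions rests on this fact. At an $m$-axial Lifshitz point (LP), the coordinates split into $\bm z\in\mathbb R^m$ and $\bm r\in\mathbb R^{d-m}$, which must be rescaled as $\ell^\theta\bm z$ and $\ell\bm r$ with $\theta\neq1$. Global scale invariance then leaves a function of one variable undetermined in each two-point function. One would like to know whether an additional symmetry fixes it.

Henkel \cite{Hen97,Hen02} proposed such a symmetry, known as local scale invariance (LSI). Its generators lead to linear differential equations for the scaling functions, with fractional derivatives when $2/\theta$ is not an integer. The solutions were found to fit Monte Carlo data for the three-dimensional axial next-nearest-neighbor Ising (ANNNI) model \cite{PH01}.

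Rutkevich, Diehl, and Shpot \cite{RDS11} tested this proposal by means of the expansion in $\epsilon=d^*-d$ about the upper critical dimension $d^*=4+m/2$ \cite{DS00,SD01}. They computed the order-parameter and energy-density cumulants to two-loop order and found them incompatible with Henkel's equations. Their results are explicit for $m=2$, on the line $d=m+3$, and for the energy density at $m=1$. The one-loop integral has since been evaluated for general $m$ and $d$ by Paris and Shpot \cite{PS18}.

Such a test excludes one set of generators. Hinrichsen \cite{Hin08} has stressed that a failed test of LSI may only mean that the wrong representation was chosen. He argued that generators with arbitrary integral kernels can reproduce any two-point function, but expected that they cannot be written in closed form for nonintegrable systems. Low-order calculations are not suited to decide this issue, since individual Feynman integrals do obey linear differential equations. The third-order Fuchsian equation derived in Ref.~\cite{RDS11} is an example.

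Our purpose is to decide it by working to all orders in $\epsilon$. We locate the singularity closest to the origin in each term of the expansion of the scaling functions and compute its amplitude where it first occurs (Theorem~\ref{th:sing}). From this we deduce that the scaling functions obey no algebraic differential equation (Theorem~\ref{th:ade}). It follows that all linear invariance equations in a class much wider than Henkel's reduce to the dilatation identity (Theorem~\ref{th:ward}). These are statements about power series in $\epsilon$. As in Ref.~\cite{RDS11}, we take the renormalizability of the dimensionally regularized theory as given.

The mechanism has precedents. Keeler, Knodel, Liu, and Sun \cite{KKLS15} argued on kinematic grounds that in Lifshitz theories spectral weight at ever lower frequencies appears at ever higher orders. An analogous sequence of branch points was identified in fluctuating hydrodynamics by Delacr\'etaz \cite{Del20} and worked out for banana graphs in Ref.~\cite{GLPS24}. For our purpose all graphs of each order must be controlled, and cancellations among them must be excluded. The use of accumulating singularities to rule out linear differential equations is familiar from lattice statistics \cite{GE96,Rec06}.

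In Section~\ref{sec:model} we define the model and the class of invariance equations. The singularities are determined in Section~\ref{sec:sing}, and their consequences are derived in Section~\ref{sec:nogo}. Section~\ref{sec:concl} contains a discussion. Two appendices deal with the regularization and with a Laplace integral.

\section{Model, scaling functions, and invariance equations}\label{sec:model}

\subsection{$O(n)$ model at the Lifshitz point}

We use the conventions of Ref.~\cite[Section 4]{RDS11}, with integers $n\ge1$ and $1\le m\le7$. The dimension $D=d-m=4-m/2-\epsilon$ of $\bm r$-space is continued analytically. In dimensional regularization the Hamiltonian at the LP is
\begin{equation}
\mathcal H=\int d^dx\left[\frac{\mathring\sigma}{2}(\partial_{\bm z}^2\bm\phi)^2+\frac12(\partial_{\bm r}\bm\phi)^2+\frac{\mathring u}{4!}|\bm\phi|^4\right].
\end{equation}
The free propagator is $(p^2+\mathring\sigma k^4)^{-1}$, where $\bm k$ and $\bm p$ are conjugate to $\bm z$ and $\bm r$. Renormalized quantities are defined by
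\begin{equation}\label{eq:rep}
\bm\phi=Z_\phi^{1/2}\bm\phi_{\mathrm R},\qquad \mathring\sigma=Z_\sigma\sigma,\qquad
\mathring u\,\mathring\sigma^{-m/4}F_{m,\epsilon}=\mu^\epsilon Z_uu .
\end{equation}
The $Z$ factors are of the form $1+\Or(u)$. The factor $F_{m,\epsilon}$ is regular at $\epsilon=0$. Its value there and the fixed point are given by
\begin{equation}\label{eq:ustar}
F_{m,0}=\frac{\Gamma(m/4)}{(4\pi)^{2+m/4}\,\Gamma(m/2)},\qquad u^*=\frac{6\epsilon}{n+8}+\Or(\epsilon^2).
\end{equation}

Let $G_1(k,p)$ be the renormalized two-point cumulant of a component of $\bm\phi$, and $G_2(k,p)$ that of $\bm\phi^2/2$. Both are taken at $u=u^*$ and $\mu=\sigma=1$. The renormalization of $G_2$ involves a factor $Z_\tau^2$ and the subtraction of a momentum-independent constant. The renormalization-group equations yield the dilatation identities
\begin{equation}\label{eq:dil}
X_\kappa G_\kappa=B_\kappa,\qquad X_\kappa=\theta\,k\partial_k+p\,\partial_p+2\tilde\Delta_\kappa,\qquad \kappa=1,2.
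\end{equation}
Here $\theta=1/2+\Or(\epsilon^2)$, $2\tilde\Delta_1=2-\eta_{\mathrm L2}$, and $2\tilde\Delta_2=\alpha_{\mathrm L}/\nu_{\mathrm L2}$. Further, $B_1=0$, while the constant $B_2$ stems from the subtraction. All of these are power series in $\epsilon$.

We define the scaling functions by
\begin{equation}
f_\kappa(w)=G_\kappa(1,\sqrt w)=\sum_{l=0}^\infty\epsilon^lf_{\kappa,l}(w).
\end{equation}
Integration of Eq.~\eqref{eq:dil} gives
\begin{equation}\label{eq:scal}
G_\kappa(k,p)=k^{-2\tilde\Delta_\kappa/\theta}f_\kappa\big(p^2k^{-2/\theta}\big)+B_\kappa\,\frac{1-k^{-2\tilde\Delta_\kappa/\theta}}{2\tilde\Delta_\kappa}.
\end{equation}

We shall also use the mixed representation, in which $\bm p$ is transformed back to $\bm r$. For $r>0$ the constants drop out. The operator $X_\kappa$ becomes $\theta k\partial_k-r\partial_r-D+2\tilde\Delta_\kappa$ and annihilates the cumulant, which therefore reads
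\begin{equation}\label{eq:mixed}
k^{(D-2\tilde\Delta_\kappa)/\theta}\,g_\kappa\big(rk^{1/\theta}\big),\qquad g_\kappa(r)=\sum_{l=0}^\infty\epsilon^lg_{\kappa,l}(r).
\end{equation}

\subsection{General form of the invariance equations}\label{sec:class}

For $m=1$ and $k>0$, Henkel's generalized Galilei invariance has the momentum-space form \cite[Section 3]{RDS11}
\begin{equation}\label{eq:Henkel}
\big(p\,\partial_k+\mathrm{const}\;k^{N-1}\partial_p\big)G_\kappa=0,\qquad N=2/\theta,
\end{equation}
where we understand fractional derivatives in the Fourier sense. The function fitted in Ref.~\cite{PH01} obeys this equation for $N=4$ with a power-law source on the right-hand side \cite{RDS11}.

We consider a general \emph{invariance equation}
\begin{equation}\label{eq:inv}
\mathcal L\,G_\kappa=S,\qquad \mathcal L=\sum_{l=0}^\infty\epsilon^l\mathcal L_l,\qquad S=\sum_{l=0}^\infty\epsilon^lS_l,
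\end{equation}
required to hold for $k,p>0$. Each $\mathcal L_l$ is a linear differential operator in $k$ and $p$ of finite order, and this order may grow with $l$. Its coefficients and the source $S_l$ are finite linear combinations of the functions
\begin{equation}\label{eq:mono}
k^\gamma p^{\gamma'}(\ln k)^b(\ln p)^{b'},\qquad \gamma,\gamma'\in\mathbb R,\quad b,b'\in\mathbb N_0 .
\end{equation}
The logarithms allow for exponents that depend on $\epsilon$, such as $N$. We admit the corresponding equations in the mixed representation as well, with $r$ in place of $p$.

Any rotation-covariant generator that is a polynomial in the coordinates and in integer or fractional derivatives leads to momentum-space equations of this form, once its tensor structure is stripped off. The mixed representation covers generators that contain arbitrary powers of $r$, such as $r^\theta$, instead of fractional $r$-derivatives. No assumption is made about the algebra of the generators.

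\section{Singularities of the scaling functions to all orders}\label{sec:sing}

\subsection{Results for general values of $m$ and $n$}

Three sets of positive constants are needed. The first is defined by $t_1=1$ and
\begin{equation}\label{eq:tj}
t_j=\frac{1}{j^2(j^2-1)}\sum_{i_1+i_2+i_3=j}t_{i_1}t_{i_2}t_{i_3}\quad(j\ge3\text{ odd}),\qquad
t_j=\frac12\sum_{i_1+i_2=j}t_{i_1}t_{i_2}\quad(j\text{ even}).
\end{equation}
The sums run over ordered tuples of odd positive integers. Thus $t_2=1/2$, $t_3=t_4=1/72$, and $t_5=1/14400$. The other two are
\begin{equation}\label{eq:Wj}
W_{2i}=4^i\,i!\,(n/2)_i,\qquad W_{2i+1}=4^i\,i!\,(n/2+1)_i,
\end{equation}
where $(x)_i$ is the Pochhammer symbol, and
\begin{equation}\label{eq:Aj}
A_j(d)=j^{(7-d)/2}\left[\frac{j^{(7-3D-m)/2}}{2^{D+3m/2}\,\pi^{(d-1)/2}}\right]^{j-1},\qquad D=d-m.
\end{equation}

\begin{theorem}\label{th:sing}
Let $\kappa\in\{1,2\}$, $l\ge0$, and $j=\kappa+2\lfloor l/2\rfloor$.
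\begin{enumerate}
\item[(a)] The function $f_{\kappa,l}(w)$ is holomorphic in $\mathbb C\setminus(-\infty,-1/j^2]$.
\item[(b)] If $l$ is even, the coefficients of the Taylor series $f_{\kappa,l}(w)=\sum_sc_s(-w)^s$ behave as
\begin{equation}\label{eq:cs}
c_s=C_j\,j^{2s}\,s^{-(j-1)(d^*-1)/2}\,[1+\mathrm o(1)]\qquad(s\to\infty)
\end{equation}
with
\begin{equation}\label{eq:Cj}
C_j=A_j(d^*)\,W_j\,t_j^2\left[\frac{j^4}{(n+8)F_{m,0}}\right]^{l}>0.
\end{equation}
In particular, $f_{\kappa,l}$ is singular at $w_j=-1/j^2$.
\item[(c)] As $r\to\infty$, each derivative $\partial_r^ag_{\kappa,l}$, $a\ge0$, is bounded by a power of $r$ times $e^{-r/j}$. If $l$ is even, $g_{\kappa,l}$ is positive for large $r$, and
\begin{equation}\label{eq:larger}
r^{-1}\ln g_{\kappa,l}\to-1/j,\qquad \partial_r^ag_{\kappa,l}/g_{\kappa,l}\to(-1/j)^a .
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

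\subsection{Domain of analyticity of the Feynman integrals}\label{sec:domain}

Consider a connected graph of $G_\kappa$ with $V$ quartic vertices. We treat the two external points as vertices of valence $\kappa$ and call them terminals. External legs are counted as lines. The graph has $E=2V+\kappa$ lines and $L=V+\kappa-1$ loops. Graphs with tadpoles vanish and are omitted.

Set $\mathring\sigma=|\bm k|=1$ and $p^2=w$. Let $\bm k_e$ be the $m$-dimensional momentum of line $e$, expressed through $\bm k$ and loop momenta $\bm q_1,\dots,\bm q_L$. We introduce Schwinger parameters $\alpha_e$ and integrate over the $D$-dimensional loop momenta. This gives the integrand $(4\pi)^{-LD/2}U^{-D/2}e^{-wR-Q}$. Here $U(\alpha)$ is the first Symanzik polynomial, and
\begin{equation}\label{eq:RQ}
Q=\sum_e\alpha_ek_e^4,\qquad R=\min_I\sum_e\alpha_eI_e^2 .
\end{equation}
The minimum is taken over real flows $I$ of unit strength from one terminal to the other. In other words, $R$ is the resistance of a network of resistors $\alpha_e$. Integration over the overall scale of the $\alpha_e$ yields
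\begin{equation}\label{eq:par}
\mathcal I[\Phi]=(4\pi)^{-LD/2}\int\prod_{i=1}^L\frac{d^mq_i}{(2\pi)^m}\int_{\alpha_e>0}d^E\alpha\;\delta\Big(1-\sum_e\alpha_e\Big)\,U^{-D/2}Q^{-\omega}\,\Phi(h)
\end{equation}
with $h=R/Q$, $\omega=E-LD/2$, and
\begin{equation}\label{eq:Phiw}
\Phi(h)=\Phi_w(h)\equiv\Gamma(\omega)\,(1+wh)^{-\omega}.
\end{equation}
At $\epsilon=0$ one has $\omega=2-\kappa+Lm/4>0$. In the mixed representation $e^{-wR}$ is replaced by $(4\pi R)^{-D/2}e^{-r^2/4R}$. Equation~\eqref{eq:par} then holds with
\begin{equation}\label{eq:Phir}
\Phi(h)=\hat\Phi_r(h)\equiv2\,(4\pi h)^{-D/2}\Big(\frac{r}{2\sqrt h}\Big)^{\omega-D/2}K_{\omega-D/2}\big(r/\sqrt h\big).
\end{equation}

The range of $h$ can be bounded by a network argument of the kind used for massive Feynman graphs \cite{Nak71}. By a \emph{cut} $\cC$ we mean a set of lines whose removal leaves exactly two connected pieces, with one terminal in each. Removing all but one of its lines leaves the graph connected, so $|\cC|\le L+1=V+\kappa$. Equality holds precisely when both pieces are trees. Counting the ends of lines in one piece shows that $|\cC|\equiv\kappa \pmod 2$. Hence
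\begin{equation}\label{eq:jV}
|\cC|\le j\equiv\kappa+2\lfloor V/2\rfloor .
\end{equation}

Give line $e$ the capacity $k_e^2$. With suitable orientations the momenta in a cut add up to $\bm k$, so that
\begin{equation}\label{eq:cap}
\sum_{e\in\cC}k_e^2=\frac1{|\cC|}+\sum_{e\in\cC}\Big|\bm k_e-\frac{\bm k}{|\cC|}\Big|^2\ge\frac1j .
\end{equation}
Let $M$ be the smallest capacity of a cut. By the max-flow min-cut theorem \cite{FF56}, there is a flow $I$ of strength $M$ with $|I_e|\le k_e^2$ on every line. Using $I/M$ as a trial flow in Eq.~\eqref{eq:RQ}, we get $M^2R\le Q$. Therefore
\begin{equation}\label{eq:hbound}
0\le h\le M^{-2}\le j^2
\end{equation}
throughout the domain of integration.

The integral~\eqref{eq:par} has subdivergences in general. In Appendix~\ref{app:reg} we show that its regularized version acts on $\Phi$ as a distribution of finite order supported in $[0,j^2]$. More precisely, suppose that $\Phi$ vanishes on the part of this interval where $h>H$, with $H\le j^2$. Then the Laurent coefficients of $\mathcal I[\Phi]$ at $\epsilon=0$ inherit holomorphy in $w$, and bounds in $r$, from $\Phi$ and its $h$-derivatives on $[0,H]$.

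On $[0,H]$, the function $\Phi_w$ is holomorphic for $w\notin(-\infty,-1/H]$. The function $\hat\Phi_r$ is smooth there, and at large $r$ each of its derivatives is bounded by a power of $r$ times $e^{-r/\sqrt H}$. Taking $H=j^2$, we see that all Laurent coefficients of the graph have property (a) and obey the upper bounds in (c), with $j$ given by Eq.~\eqref{eq:jV}.

\subsection{Behavior at the threshold}\label{sec:thr}

Now let $V$ be even, so that $j=V+\kappa=L+1$. We first determine where $h$ comes close to $j^2$.

Take a sequence of integration points along which $h\to j^2$. After passing to a subsequence, the same cut $\cC$ has the smallest capacity at all points, and $\alpha$ tends to a point $\alpha^0$ of the closed simplex. Equation~\eqref{eq:hbound} forces $M\to1/j$. By Eq.~\eqref{eq:cap}, $|\cC|=j$ and $\bm k_e\to\bm k/j$ for $e\in\cC$. Both pieces are therefore trees, which we root at the terminals.

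For a line $e$ of one of these trees, let $i_e$ be the number of cut lines attached beyond it. If $v\ge1$ quartic vertices lie beyond $e$, then $i_e=2v+1\ge3$. For $e\in\cC$ we put $i_e=1$. Momentum conservation gives $\bm k_e\to i_e\bm k/j$ on all lines. With the trial flow $I_e=i_e/j$ we obtain
\begin{equation}
j^2=\lim h\le j^2\,\frac{\sum_e\alpha_e^0\,i_e^2}{\sum_e\alpha^0_e\,i_e^4}.
\end{equation}
Hence $\alpha_e^0=0$ for $e\notin\cC$, and $Q\to j^{-4}$. The resistance is continuous on the closed simplex, because the minimum in Eq.~\eqref{eq:RQ} may be restricted to $|I_e|\le1$. At $\alpha^0$ it is that of $j$ parallel resistors whose sum is one. This is at most $j^{-2}$, with equality only if all of them are equal.

Thus $h$ approaches $j^2$ only at finitely many points, one for each cut with $j$ lines. At these points the loop momenta are finite, and both $U$ and $Q$ are positive. No subdivergence occurs near them.

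Choose a small $\eta>0$ and a smooth function $0\le\chi(h)\le1$ that equals $1$ for $h\ge j^2-\eta$ and $0$ for $h\le j^2-2\eta$. We write
\begin{equation}\label{eq:split}
\mathcal I[\Phi]=\mathcal I[\chi\Phi]+\mathcal I[(1-\chi)\Phi].
\end{equation}
To the second term the result of Section~\ref{sec:domain} applies with $H=j^2-\eta$. Its contributions to $c_s$ and to the large-$r$ behavior are exponentially smaller than those asserted in the theorem.

The first term will be called the threshold part. It is an absolutely convergent integral over small neighborhoods of the points just found, and is regular at $\epsilon=0$. It vanishes if there is no cut with $j$ lines. Its Taylor coefficients in $-w$ are Laplace integrals of $h^s$. They are evaluated in Appendix~\ref{app:Lap}, with the asymptotic result
\begin{equation}\label{eq:graphas}
A_j(d)\,j^{2s}\,s^{-(j-1)(d-1)/2}\sum_{\cC:\,|\cC|=j}\ \prod_{e\notin\cC}\frac{j^4}{i_e^2(i_e^2-1)} .
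\end{equation}
Each factor of the product is a free propagator at $k_e^4=i_e^4/j^4$ and $p_e^2=-i_e^2/j^4$. All of these factors are positive.

\subsection{Summation over graphs and renormalization}

By Wick's theorem, summing over graphs with a marked cut of $j=L+1$ lines amounts to summing over the two trees independently and joining their leaves in all possible ways. Trees at threshold are generated by a recursion, as in the work of Voloshin \cite{Vol92} and Brown \cite{Bro92} on multiparticle production.

Attach a vector $\bm\xi\in\mathbb R^n$ to each leaf. Let $\bm\varphi_i$ be the sum of the trees with $i$ leaves that hang from a given line, weighted as in Eq.~\eqref{eq:graphas}. Then $\bm\varphi_1=\bm\xi$, and for odd $i\ge3$,
\begin{equation}
\bm\varphi_i=-\frac{\mathring u}{6}\,\frac{j^4}{i^2(i^2-1)}\sum_{i_1+i_2+i_3=i}(\bm\varphi_{i_1}\cdot\bm\varphi_{i_2})\,\bm\varphi_{i_3}
=t_i\Big(-\frac{\mathring u\,j^4\xi^2}{6}\Big)^{(i-1)/2}\bm\xi .
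\end{equation}
The trees attached to a terminal add up to $\bm\varphi_j$ if $\kappa=1$ and to $\frac12\sum_i\bm\varphi_i\cdot\bm\varphi_{j-i}$ if $\kappa=2$. These sums equal $t_j(-\mathring uj^4/6)^{V/2}$ times $(\xi^2)^{(j-1)/2}\bm\xi$ and $(\xi^2)^{j/2}$, respectively.

To join the leaves, we replace $\bm\xi$ by $\partial_{\bm\xi}$ in one of the two sums and apply it to the other. The identities
\begin{equation}
\partial_{\bm\xi}^2(\xi^2)^i=4i(i-1+n/2)(\xi^2)^{i-1},\qquad
\partial_{\bm\xi}^2\big[(\xi^2)^i\bm\xi\big]=4i(i+n/2)(\xi^2)^{i-1}\bm\xi
\end{equation}
produce the factor $W_j$. The Taylor coefficients of the threshold parts of all graphs with $V$ vertices thus add up asymptotically to
\begin{equation}\label{eq:sum}
A_j(d)\,W_j\,t_j^2\,(\mathring u\,j^4/6)^V\;j^{2s}s^{-(j-1)(d-1)/2}.
\end{equation}

It remains to account for the counterterms. Restoring $\mathring\sigma$ multiplies $Q$ by $\mathring\sigma$. This multiplies the integral by $\mathring\sigma^{-\omega}$ and replaces $w$ by $w/\mathring\sigma$. We insert Eq.~\eqref{eq:rep} and expand in $u$. The coefficient of $u^V$ in the renormalized cumulant then consists of three parts:
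\begin{enumerate}
\item[(i)] the graphs with $V$ vertices, with $\mathring\sigma=1$ and $\mathring u$ replaced by $1/F_{m,\epsilon}$;
\item[(ii)] finitely many graphs with fewer vertices, acted on by polynomials in $w\partial_w$ whose coefficients are meromorphic in $\epsilon$;
\item[(iii)] a constant, if $\kappa=2$.
\end{enumerate}
Their sum is regular at $\epsilon=0$. Since $u^*=\Or(\epsilon)$, only $V\le l$ contributes to $f_{\kappa,l}$. Together with Section~\ref{sec:domain}, this proves (a).

Let $l$ be even. Graphs with fewer than $l$ vertices are holomorphic for $|w|<(j-2)^{-2}$ and do not affect Eq.~\eqref{eq:cs}. Graphs with $l$ vertices enter through the $\epsilon^0$ term of (i), multiplied by $[6/(n+8)]^l$. Their threshold parts are regular at $\epsilon=0$, so we may put $d=d^*$ and $\mathring u=6/[(n+8)F_{m,0}]$ in Eq.~\eqref{eq:sum}. This gives Eqs.~\eqref{eq:cs} and \eqref{eq:Cj}. The radius of convergence is therefore exactly $1/j^2$. By (a), the only possible singular point on the circle of convergence is $w_j$. This proves (b).

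In the mixed representation, $w\partial_w$ becomes $-(D+r\partial_r)/2$, and the upper bounds in (c) follow in the same way. For even $l$, all graphs with $l$ vertices have positive weights. Their threshold parts add up to the integral of $\hat\Phi_r(h)$ with respect to a finite positive measure on $[j^2-2\eta,j^2]$. By Eq.~\eqref{eq:sum}, the support of this measure contains $j^2$. Uniformly on this interval, $\hat\Phi_r$ is asymptotic to a positive function of $h$ times $r^{\omega-(D+1)/2}e^{-r/\sqrt h}$, and $\partial_r^a\hat\Phi_r/\hat\Phi_r\to(-1/\sqrt h)^a$. As $r\to\infty$ the integral concentrates at $h=j^2$. This yields Eq.~\eqref{eq:larger} and completes the proof of Theorem~\ref{th:sing}.

\subsection{The special cases $d=m+3$, $m=2$, and $m=1$}

The amplitudes can be checked independently. For $D=3$ the free propagator in position space is $(4\pi r)^{-1-m/2}e^{-z^2/4r}$. Fourier transformation of its $j$th power shows that the graph with $j$ parallel lines has the exact Taylor coefficients
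\begin{equation}
j^{2s+2-m/2}\,(4\pi j)^{-\gamma}\,\frac{\Gamma(2s+2-\gamma)}{\Gamma(2s+2)},\qquad\gamma=(j-1)(1+m/2).
\end{equation}
Their large-$s$ form gives $A_j(m+3)=j^{2-m/2}(8\pi j)^{-\gamma}$, in agreement with Eq.~\eqref{eq:Aj} for all $j$ and $m$.

For $m=2$, the two-loop result of Ref.~\cite[Section 5.2]{RDS11} implies that the part of $f_{1,2}$ singular at $w_3$ is
\begin{equation}
-\frac49\,\frac{n+2}{(n+8)^2}\,\frac{\mathrm{Im}\big[(1/3+ip)^3\ln(1/3+ip)\big]}{p\,(1+p^2)^2},\qquad p=\sqrt w .
\end{equation}
Its Taylor coefficients behave as $\frac{3(n+2)}{128(n+8)^2}\,9^ss^{-4}$. Equation~\eqref{eq:Cj}, with $A_3(5)=3(24\pi)^{-4}$ and $F_{2,0}=1/(32\pi^2)$, gives the same value.

In the uniaxial case $m=1$, the coefficients of $f_{1,2}$ behave as
\begin{equation}
c_s\approx\frac{n+2}{(n+8)^2}\,\frac{3^{3/4}\pi^2}{64\,\Gamma^2(1/4)}\;9^s\,s^{-7/2}.
\end{equation}
The scaling solution of Eq.~\eqref{eq:Henkel} is proportional to $[w+c(\epsilon)]^{-\tilde\Delta_1}$, and the free theory requires $c(0)=1$. The terms of its $\epsilon$ expansion are singular only at $w=-1$. Hence this prediction for the order parameter fails at order $\epsilon^2$, even if the nonclassical value of $\theta$ is used.

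\section{Absence of differential equations for the scaling functions}\label{sec:nogo}

\subsection{Algebraic differential equations}

Let $\mathcal K$ be the ring of finite linear combinations of the functions $w^\gamma(\ln w)^b$, with $\gamma\in\mathbb R$ and $b\in\mathbb N_0$.

\begin{theorem}\label{th:ade}
Let $P=\sum_{l\ge0}\epsilon^lP_l$, where each $P_l$ is a polynomial over $\mathcal K$ in finitely many of the variables $y_{\kappa,a}$ ($\kappa=1,2$; $a\ge0$). Write $P[f]$ for the result of the substitution $y_{\kappa,a}=\partial_w^af_\kappa$. If $P[f]=0$ for $w>0$ to all orders in $\epsilon$, then $P=0$.
\end{theorem}

\begin{proof}
We shall use the following fact. Consider a finite sum of terms $w^\gamma(\ln w)^b\psi(w)$, with functions $\psi$ holomorphic at $0$, continued through the upper half-plane to the negative axis. If the sum does not vanish identically, then it has no zeros on the negative axis close to $0$. Indeed, after the $\psi$ are expanded and equal terms are collected, a single term $w^\gamma(\ln w)^b$ dominates as $w\to0$.

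Suppose that $P\ne0$. Dividing by a power of $\epsilon$, we may assume $P_0\neq0$. Differentiate $P$ successively with respect to the variables in a monomial of highest degree of $P_0$. This turns $P_0$ into a nonzero element of $\mathcal K$, so the last series in this chain does not vanish on $f$. Hence some member of the chain vanishes on $f$ while the next one does not. We replace $P$ by that member. Then at least one of the operators
\begin{equation}
\Lambda_\kappa=\sum_a\frac{\partial P}{\partial y_{\kappa,a}}[f]\;\partial_w^a=\epsilon^{\ell_\kappa}\Lambda_{\kappa,0}+\Or(\epsilon^{\ell_\kappa+1})
\end{equation}
is nonzero. Here $\Lambda_{\kappa,0}$ is the first nonvanishing coefficient, and $\ell_\kappa=\infty$ if $\Lambda_\kappa=0$.

Choose $\kappa$ such that $\ell_\kappa-\kappa$ is minimal, and let $\kappa'$ be the other index. The operator $\Lambda_{\kappa,0}$ has finite order and involves only finitely many terms of the series $f_1$ and $f_2$. By Theorem~\ref{th:sing}(a), its coefficients are sums of the kind considered above. For all large $j$ they are therefore holomorphic at $w_j$, and the coefficient of the highest derivative is nonzero there.

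We now linearize in the high-order terms, a device that goes back to Hurwitz \cite{Hur89}. Fix a large $j\equiv\kappa\pmod2$ and write $f=f^<+f^>$ with
\begin{equation}
f^>_\kappa=\sum_{l\ge j-\kappa}\epsilon^lf_{\kappa,l},\qquad f^>_{\kappa'}=\sum_{l\ge j-\kappa'+1}\epsilon^lf_{\kappa',l}.
\end{equation}
By Theorem~\ref{th:sing}(a), all terms of $f^<$ are holomorphic for $|w|<(j-1)^{-2}$, and in particular at $w_j$. Expanding $P[f-f^>]$ about $f$ gives
\begin{equation}
P[f^<]=-\Lambda_\kappa f_\kappa^>-\Lambda_{\kappa'}f^>_{\kappa'}+\Or(\epsilon^{2j-4}).
\end{equation}
Take the coefficient of $\epsilon^{\ell_\kappa+j-\kappa}$. The second term on the right does not contribute, by our choice of $\kappa$. Nor does the remainder, once $j>\ell_\kappa+3$. Hence
\begin{equation}\label{eq:lin}
\Lambda_{\kappa,0}\,f_{\kappa,j-\kappa}=\text{a function holomorphic at }w_j .
\end{equation}
This identity extends from $w>0$ to the upper half-plane by analytic continuation.

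Since $w_j$ is a regular point of the linear equation~\eqref{eq:lin}, every solution continues holomorphically from the upper half-plane to a disc about $w_j$. The disc minus the branch cut is connected, so the continuation agrees with $f_{\kappa,j-\kappa}$ on it. This contradicts Theorem~\ref{th:sing}(b).
\end{proof}

\subsection{Consequences for local generalizations of scale invariance}

\begin{theorem}\label{th:ward}
Suppose that $G_\kappa$ satisfies an invariance equation $\mathcal LG_\kappa=S$ in the sense of Section~\ref{sec:class}. Then
\begin{equation}
\mathcal L=\mathcal A\,X_\kappa,\qquad S=\mathcal A\,B_\kappa
\end{equation}
for an operator $\mathcal A$ of the same class. The same holds in the mixed representation, with $B_\kappa$ replaced by $0$. Thus the equation is obeyed by every solution of the dilatation identity and imposes no condition on the scaling function.
\end{theorem}

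\begin{proof}
Express $\mathcal L$ through the commuting operators $k\partial_k$ and $p\partial_p$, with all coefficients on the left. Substitute $k\partial_k=\theta^{-1}(X_\kappa-p\partial_p-2\tilde\Delta_\kappa)$. This gives $\mathcal L=\mathcal AX_\kappa+\mathcal M$, where $\mathcal M$ contains no $k$-derivatives. By Eq.~\eqref{eq:dil},
\begin{equation}
\mathcal MG_\kappa=S-\mathcal AB_\kappa .
\end{equation}
Fix $k>0$, set $p=w^{1/2}k^{1/\theta}$, and insert Eq.~\eqref{eq:scal}. The result is a linear equation for $f_\kappa$ of the type covered by Theorem~\ref{th:ade}. All its coefficients must vanish. Since $k$ was arbitrary, $\mathcal M=0$, and hence $S=\mathcal AB_\kappa$.

In the mixed representation, the same reduction with Eq.~\eqref{eq:mixed} gives an equation $\sum_l\epsilon^l\mathcal M_l\,g_\kappa=S$. At each order in $\epsilon$, its coefficients and its source are finite combinations of $r^\gamma(\ln r)^b$. The left-hand side decays exponentially at each order, so $S=0$. Suppose that the operator is nonzero. We may assume $\mathcal M_0\ne0$. Collecting its terms that dominate at large $r$, we have
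\begin{equation}
\mathcal M_0=r^\gamma(\ln r)^b\,[\Pi(\partial_r)+\dots].
\end{equation}
Here $\Pi$ is a nonzero polynomial, and the omitted terms have coefficients that tend to zero. Choose $j\equiv\kappa\pmod2$ with $\Pi(-1/j)\neq0$. At order $\epsilon^{j-\kappa}$ the equation reads
\begin{equation}
\mathcal M_0\,g_{\kappa,j-\kappa}=-\sum_{l=1}^{j-\kappa}\mathcal M_l\,g_{\kappa,j-\kappa-l}.
\end{equation}
By Theorem~\ref{th:sing}(c), the left-hand side is asymptotic to $r^\gamma(\ln r)^b\,\Pi(-1/j)\,g_{\kappa,j-\kappa}$, whereas the right-hand side is exponentially smaller. This is a contradiction.
\end{proof}

We add three remarks. First, for the operator in Eq.~\eqref{eq:Henkel}, the coefficient of $\partial_p$ in $\mathcal M$ is $\mathrm{const}\;k^{N-1}-p^2/(\theta k)\ne0$. Henkel's equation therefore fails for every power series $N(\epsilon)$ and every source built from the functions~\eqref{eq:mono}.

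Second, let $m=1$ and write the cumulant in position space as $r^{-2\Delta}\Omega(v)$ with $v=zr^{-\theta}$. Suppose that $\Omega$ obeys a linear differential equation with polynomial coefficients on the real line, possibly with point sources at $v=0$. Fourier transformation in $z$ turns it into a mixed-representation equation without $r$-derivatives. A nonzero operator of this kind is not of the form $\mathcal AX_\kappa$. Hence no such equation exists, whatever its order.

Third, one may ask about equations whose coefficients depend on $\epsilon$ in an arbitrary way. This question makes sense only under an additional hypothesis, namely that scaling functions exist at small $\epsilon>0$ and that the series are asymptotic to them and their $w$-derivatives at each $w>0$. Assume this, and take any finite set of monomials in $w$ and the $\partial_w^af_\kappa$. By Theorem~\ref{th:ade}, they are linearly independent over the field of formal Laurent series in $\epsilon$. Their Wronskian is thus a nonzero series. At a point $w>0$ where its leading coefficient does not vanish, the Wronskian of the actual functions is nonzero for all small $\epsilon$. Consequently, polynomial differential equations of any given order and degree are excluded for all sufficiently small $\epsilon>0$.

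\section{Summary and discussion}\label{sec:concl}

We have analyzed the order-parameter and energy-density cumulants at $m$-axial Lifshitz points to all orders in $\epsilon$. The former acquires a singularity at $p^2=-k^4/j^2$ at order $\epsilon^{j-1}$ for every odd $j$. The latter does so at order $\epsilon^{j-2}$ for every even $j$. The amplitudes are given by Eq.~\eqref{eq:Cj} and never vanish. As a result, the two-loop refutation of Henkel's equations in Ref.~\cite{RDS11} extends to all nontrivial invariance equations of the class defined in Section~\ref{sec:class}. Nonlinear equations, and equations that couple the two momentum-space scaling functions, are excluded as well. For this model and this class of generators, Hinrichsen's expectation \cite{Hin08} is confirmed. Some restriction on the generators is unavoidable, since any function obeys a differential equation whose coefficients are built from the function itself.

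The physical origin of the result is simple. Viewed in $\bm r$-space, a mode of axial momentum $k$ has mass $k^2$. If it splits into $j$ modes of momentum $k/j$, the total mass drops to $k^2/j$. For a propagator $(p^2+|k|^N)^{-1}$ the same count gives the thresholds $p^2=-j^{2-N}|k|^N$. They coincide only in the isotropic case $N=2$, where rotations mixing $\bm z$ and $\bm r$ do fix the two-point function. Note also that for odd $j\ge3$ the amplitude $C_j$ vanishes as $n^{-(j-1)/2}$ when $n\to\infty$. This is consistent with the success of LSI for the order parameter of spherical models \cite{Hen97}.

Our results also bear on an argument in Ref.~\cite[Section 3]{RDS11}. There it was inferred from the finiteness of the second-moment correlation length that the cumulants at $k\ne0$ decay exponentially in $r$ and are analytic at $p=0$. Theorem~\ref{th:sing} proves both properties at each order in $\epsilon$. However, neither holds uniformly in the order. At even order $l$ the decay length is $(l+\kappa)/k^2$, and the radius of convergence in $p^2$ is $k^4/(l+\kappa)^2$. This suggests that the resummed functions are nonanalytic at $p=0$, in line with the conjecture of Ref.~\cite{KKLS15}. We have not proved this, and we make no nonperturbative claim about $d=3$. Our theorems also leave room for LSI functions to be good numerical approximations at real momenta, as was found in Refs.~\cite{PH01,RDS11}.

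\appendix

\section{Analytic continuation of the parametric integrals}\label{app:reg}

We use the usual definition of the regularized integral \cite{Spe69,BW08}. Propagator $e$ is raised to a complex power $\nu_e$. This inserts $\prod_e\alpha_e^{\nu_e-1}/\Gamma(\nu_e)$ into Eq.~\eqref{eq:par} and changes $\omega$ to $\sum_e\nu_e-LD/2$. The integral is divided into finitely many parts, each part is continued analytically in $(\nu,D)$, and the limit $\nu_e\to1$ of the sum is taken at generic $D$.

Following Atiyah \cite{Ati70}, we carry out the continuation by means of Hironaka's theorem \cite{Hir64}, in the following form. Let finitely many nonzero real-analytic functions be given near a point. Then there is a proper analytic map from a manifold onto a neighborhood of this point which is an isomorphism away from their zeros. In suitable local coordinates, each of the functions, as well as the Jacobian, becomes a monomial times a nonvanishing analytic function.

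Compactify the space of loop momenta to the real projective space of dimension $Lm$. Its product with the closed simplex is compact. In each affine chart, $\alpha_e$, $U$, $R$, $Q$, and the density of the measure are rational functions. We apply the theorem to their numerators and denominators and use a finite partition of unity. The integral becomes a finite sum of terms
\begin{equation}\label{eq:sector}
\int_{x_i>0}dx\,\prod_ix_i^{\lambda_i(\nu,D)}\;\psi(x;\nu,D)\,\Phi(h(x)).
\end{equation}
The $\lambda_i$ are affine functions. The function $\psi$ is smooth and compactly supported in $x$, and entire in $(\nu,D)$.

Two observations are needed. First, $h(x)$ is a nonvanishing analytic function times a product of integer powers of the $x_i$. It is bounded on the orthant by Eq.~\eqref{eq:hbound}. Hence none of these powers is negative, and $h$ is analytic up to the boundary.

Second, an exponent $\lambda_i$ that does not depend on $\nu$ is nonnegative. To see this, note that $\partial\lambda_i/\partial\nu_e$ is the order of $\alpha_e/Q$ along $x_i=0$. Because $\sum_e\alpha_e=1$, some $\alpha_e$ has order zero. If all these derivatives vanish, then $Q$ and all $\alpha_e$ have order zero. At a generic point of the face $x_i=0$, all $\alpha_e$ are then positive and $Q$ is finite. So $U>0$ and the loop momenta are finite there, and $\lambda_i$ is just the order of the Jacobian.

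Repeated integration by parts in Eq.~\eqref{eq:sector} now provides the continuation. It transfers finitely many derivatives to $\psi\,\Phi(h)$ and produces denominators $\lambda_i+1,\lambda_i+2,\dots$. None of them vanishes identically, and none depends on $\Phi$. Near $\nu_e=1$, $\epsilon=0$, the product of $\mathcal I[\Phi]$ with these denominators is an absolutely convergent integral. It is linear in finitely many derivatives of $\Phi$, evaluated on $[0,j^2]$. It is therefore jointly holomorphic in $(\nu,D,w)$ wherever these derivatives are, and bounded by a constant times their supremum.

Setting $\nu_e=1$ and extracting a Laurent coefficient in $\epsilon$ can be done by Cauchy integrals along contours that avoid the zeros of the denominators. These contours do not depend on $w$ or $r$. Holomorphy in $w$ and bounds in $r$ are thus preserved, as stated in Section~\ref{sec:domain}.

\section{Calculation of the threshold amplitude}\label{app:Lap}

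The coefficient of $(-w)^s$ in $\Phi_w$ is $h^s\,\Gamma(\omega+s)/s!\approx s^{\omega-1}h^s$. We evaluate the contribution to $\mathcal I[\chi h^s]$ from the maximum of $h$ that belongs to a cut $\cC$ with $j=L+1$ lines. Let $T=E-j$ be the number of remaining lines.

The integrand is homogeneous of degree $-E$ in the $\alpha_e$. We may therefore replace the $\delta$ function in Eq.~\eqref{eq:par} by $j\,\delta(j-\sum_{\cC}\alpha_e)$. As loop momenta we take $L$ of the momenta in the cut. For $e\in\cC$ we write
\begin{equation}
\alpha_e=1+x_e,\qquad \bm k_e=(\bm k+\bm y_e)/j,\qquad\sum_{e\in\cC}x_e=0,\qquad\sum_{e\in\cC}\bm y_e=\bm0 .
\end{equation}
The maximum lies at $x=\bm y=0$, with $\alpha_e=0$ for $e\notin\cC$. There $U=j$, $R=1/j$, and $Q=j^{-3}$.

When the tree lines have zero resistance, $R=(\sum_\cC1/\alpha_e)^{-1}$. Moreover, $\partial R/\partial\alpha_e$ is the square of the current through line $e$, and this current equals $i_e/j$ at the maximum. Hence
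\begin{align}
jR&=1-\frac1j\sum_{e\in\cC}x_e^2+\frac1j\sum_{e\notin\cC}i_e^2\alpha_e+\dots,\\
j^3Q&=1+\frac1j\sum_{e\in\cC}\big[4x_e\,\bm k\cdot\bm y_e+4(\bm k\cdot\bm y_e)^2+2y_e^2\big]+\frac1j\sum_{e\notin\cC}i_e^4\alpha_e+\dots .
\end{align}
The omitted terms are of third order if the $\alpha_e$ with $e\notin\cC$ are counted as second-order quantities. The ratio of the two expressions is
\begin{equation}
\frac h{j^2}=1-\frac1j\sum_{e\in\cC}\big[(x_e+2\bm k\cdot\bm y_e)^2+2y_e^2\big]-\frac1j\sum_{e\notin\cC}i_e^2(i_e^2-1)\,\alpha_e+\dots .
\end{equation}
The maximum is nondegenerate, and Laplace's method applies. The shift $x_e\to x_e-2\bm k\cdot\bm y_e$ preserves the constraints. We use
\begin{equation}
\int d^jx\;\delta\Big(\sum_ex_e\Big)\,e^{-c\sum_ex_e^2}=j^{-1/2}(\pi/c)^{L/2}
\end{equation}
once with $c=s/j$, and once for each of the $m$ components of $\bm y$ with $c=2s/j$. The contribution of the cut to the Taylor coefficient is then asymptotically
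\begin{equation}
\frac{s^{\omega-1}\,j^{2s+1-D/2+3\omega}}{(4\pi)^{LD/2}\,(2\pi j)^{Lm}}\;
\frac{(\pi j/s)^{L(m+1)/2}}{2^{Lm/2}\,j^{(m+1)/2}}\;\prod_{e\notin\cC}\frac{j/s}{i_e^2(i_e^2-1)} .
\end{equation}

Finally, we insert $\omega=L+1+T-LD/2$. The power of $s$ becomes $-L(d-1)/2$, and that of $j$ becomes
\begin{equation}
2s+4T+\frac{7-d}{2}+\frac{L(7-3D-m)}{2}.
\end{equation}
The remaining numerical factor is $[2^{D+3m/2}\pi^{(d-1)/2}]^{-L}$. Assigning $j^4$ to each of the $T$ tree lines and summing over the cuts, we arrive at Eqs.~\eqref{eq:graphas} and \eqref{eq:Aj}.

\end{document}
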